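# The stochastic stage of the adiabatic piston: a rigorous Langevin equation and the size of the fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study a piston of mass M that collides elastically with two finite perfect gases, each made of N molecules of mass m and each kept in internal equilibrium. For this kinetic model we prove that the piston conducts heat and equalizes the temperatures on times proportional to M/m. We also derive the Langevin equation obeyed by its fluctuations, for an arbitrary initial temperature difference. No closure assumption is made, and both the overdamped and the underdamped regime are covered. The variance of the position is obtained in closed form along the whole relaxation. To leading order it never exceeds the equilibrium variance of a diathermal piston, which disproves a predicted enhancement by the factor M/m.

## 1. Introduction

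An isolated cylinder of length L is divided into two sections by a frictionless piston without internal degrees of freedom [1]. Once released, the piston is believed to evolve in two stages. A deterministic stage equalizes the pressures [2]. A much slower stochastic stage then equalizes the temperatures.

Gruber, Pache and Lesne [3] obtained the mean motion in the second stage by a formal two-time expansion with closure assumptions. Cencini et al. [4] considered gases that return to equilibrium after every collision, assuming a Gaussian piston velocity and neglecting position fluctuations. Khalil [5] derived kinetic equations from a generalized molecular chaos. Rigorous results concern the initial oscillations [6], times containing at most two recollisions [7], or infinite gases, whose state does not change [8]. We know of no proof of the second stage for finite gases.

Less is known about the fluctuations. They have been studied by molecular dynamics [9,10], which shows two time scales, and analytically for a piston between infinite reservoirs [11]. Crosignani, Di Porto and Conti [12] added a Langevin force to the equation of Ref. [2]. They concluded that in the overdamped regime the mean-square displacement reaches (M/m)L²/8N, against L²/8N for a diathermal piston.

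In this paper we keep the physical hypothesis of Refs. [2,4,12], namely instantaneous equilibration of each gas, and analyse the resulting collision process with no further approximation. We prove the two-stage scenario and the mean equation of Ref. [3], and we go beyond the mean to obtain the limiting law of the fluctuations far from equilibrium (Sects. 2 and 3). The result replaces that of Ref. [12] (Sect. 4). A short phase-space argument shows that Hamiltonian dynamics does not produce the enhancement either (Sect. 5).

## 2. Kinetic model and deterministic stage

We use units in which L = m = k_B T₀ = 1, where 2T₀ = T_A(0) + T_B(0), and set

$$\varepsilon=m/M,\qquad \mu=N\varepsilon .$$

The piston has position X and velocity V, with V(0) = 0. Sections i = A, B have lengths ℓ_A = X and ℓ_B = 1−X, and carry signs σ_A = 1 and σ_B = −1. A molecule has 2c quadratic degrees of freedom, so gas i has energy cNT_i. We put c_p = c+1, γ = c_p/c and p_i = T_i/ℓ_i.

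Each gas is at all times uniform and microcanonical at its current energy. The axial velocity of a molecule is then √T_i ν, where ν is one coordinate of a uniform point on the sphere of radius √(2cN) in 2cN dimensions. The variable ν is symmetric, has unit variance and is O(√N). Its density and each of its moments are bounded uniformly for large N, and its absolute moments differ from the Gaussian ones by O(1/N).

With relative speed $g_i=(\sqrt{T_i}\,\nu-\sigma_iV)_+$, collisions from side i obey

$$\text{rate}=\frac N{\ell_i}\,g_i\,\mathrm{Prob}(d\nu),\qquad \Delta V=\frac{2\varepsilon\sigma_i g_i}{1+\varepsilon}. \tag{1}$$

Gas i loses the energy that the piston gains. Between collisions only X changes. This defines an energy-conserving Markov process, a continuous-time version of the randomized gas of Ref. [4]. Its generator is

$$\mathcal GF=V\partial_XF+\mathcal J[\Delta F],\qquad \mathcal J=\mathcal J_A+\mathcal J_B,\qquad \mathcal J_i[\,\cdot\,]=\frac N{\ell_i}E_\nu[g_i\,\cdot\,]. \tag{2}$$

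If collisions accumulate in finite time we freeze the process. This cannot happen before the stopping times used below.

**Deterministic stage**

Let N → ∞ at fixed μ. On compact sets the drift of (X, V, T_A, T_B) converges uniformly, and the martingale part has variance O(1/N). By Gronwall's lemma the process converges in probability, on bounded time intervals, to the solution of the equations of Refs. [3,4],

$$\dot X=V,\qquad \dot V=\mu(f_A-f_B),\qquad c\dot T_i=-\sigma_iVf_i . \tag{3}$$

Here $f_i=2E_\nu[g_i^2]/\ell_i$, with ν Gaussian.

The force f_i decreases strictly with σ_iV and equals p_i at V = 0. The entropies per molecule therefore satisfy

$$s_i=c\ln T_i+\ln \ell_i,\qquad \dot s_i=\sigma_iV(p_i-f_i)/T_i\ge0, \tag{4}$$

with equality only at V = 0. Together with energy conservation, this keeps the orbit in a compact set and makes both entropies converge. On the limit set V vanishes identically, so p_A = p_B there. These conditions determine a single state, and hence X(t) tends to a limit X_f in (0,1).

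## 3. Stochastic stage of the evolution

We now let N → ∞ and allow M to vary in any way such that, for some fixed θ in (0, 1/2],

$$N^{1/2+\theta}\le M/m\le N^{2-\theta}. \tag{5}$$

This includes fixed μ, underdamped pistons (μ → 0) and overdamped ones (μ → ∞). It also includes the scaling M ∝ N^{2/3} of Ref. [7], that of a piston of fixed thickness closing a cubic chamber. Define

$$\tau=\frac t{t_*},\qquad t_*=\frac{\sqrt\pi\,c_p}{4\varepsilon}. \tag{6}$$

For 0 < y < 1 write a = √y and b = √(1−y), and set

$$U(y)=b-a,\qquad D(y)=\frac{2ab(1-ab)}{a+b}. \tag{7}$$

With w a Wiener process, let y(τ) and ξ(τ) solve

$$\frac{dy}{d\tau}=U(y),\qquad d\xi=U'(y)\,\xi\,d\tau+\sqrt{D(y)/c_p}\;dw, \tag{8}$$

with y(0) = y₀ and ξ(0) = 0. Put Σ(τ) = c_p⟨ξ²⟩. Finally, define two functions Y and P of the entropies by

$$s_A=c\ln P+c_p\ln Y,\qquad s_B=c\ln P+c_p\ln(1-Y). \tag{9}$$

Thus Y is the position at which a reversible adiabatic displacement would equalize the pressures, and P is their common value there.

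**Main result**

*Release the piston at any y₀ in (0,1) with equal pressures, that is, T_A = 2y₀ and T_B = 2(1−y₀). Assume (5), fix τ₁ < ∞ and put t₁ = τ₁t\*. Then the following hold for t ≤ t₁.*

*(a) Uniformly in probability, X − y, T_A − 2y and T_B − 2(1−y) tend to zero. So does $\int_0^\tau(MV^2-\sqrt{T_AT_B})\,d\tau'$.*

*(b) The process √N(Y − y) converges in law to ξ.*

*(c) At finitely many distinct times τ > 0, the variables √N(X − Y) converge, jointly with the process in (b), to centred Gaussians of variance (ab)³/γ. These are independent of each other and of ξ.*

*(d) Uniformly in t, ⟨X⟩ = y + o(N^{−1/2}) and*

$$N\langle (X-y)^2\rangle=\frac{(ab)^3}{\gamma}\,\varphi(t)+\Big(1-\frac1\gamma\Big)\Sigma(\tau)+o(1). \tag{10}$$

Here a and b are evaluated at y(τ). The factor φ, which rises from 0 to 1, describes the initial transient:

$$\varphi(t)=2\beta\omega^2\!\int_0^t\!\chi^2ds,\qquad \ddot\chi+\beta\dot\chi+\omega^2\chi=0,\qquad \chi(0)=0,\ \dot\chi(0)=1, \tag{11}$$

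with the constants $\beta=4\mu(a+b)/(\sqrt\pi\,ab)$ and $\omega^2=2\gamma\mu/(ab)^2$.

The proof occupies Sects. 3a–3e, and Sect. 3f treats unequal initial pressures. We use the corrector method of Ref. [13] and the following martingale central limit theorem [14]. Consider square-integrable martingales, starting at zero, for which the mean sum of the fourth powers of the jumps tends to zero. If the predictable quadratic variation at the final time tends in probability to a constant, the final value is asymptotically Gaussian with that variance. If the variation converges at all times to a continuous deterministic function, the process converges to the corresponding Gaussian process with independent increments.

## 3a. Slow and fast variables

Set

$$R=\sqrt N(X-Y),\quad W=\frac V{\sqrt\varepsilon},\quad H=1+R^2+W^2,\quad \delta=\frac{1+\mu}{\sqrt N},\quad \lambda=\frac\mu{1+\mu}.$$

We shall repeatedly use the elementary relations

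$$\varepsilon\sqrt N=\delta\lambda,\qquad (1+\mu)\sqrt\varepsilon=\delta\sqrt\mu,\qquad \varepsilon\le\delta^2\lambda,\qquad \varepsilon+1/N\le\delta^2 . \tag{12}$$

By (5), δ = O(N^{−θ}) and δ/√λ = O(N^{−θ/2}).

Equation (9) gives

$$dY=\frac{Y(1-Y)}{c_p}(ds_A-ds_B),\qquad c\,dP=P\,[Y\,ds_A+(1-Y)\,ds_B], \tag{13}$$

as well as $p_A=P(Y/X)^\gamma$ and $p_B=P[(1-Y)/(1-X)]^\gamma$. Hence p_A − p_B = −κ(X−Y), where κ is a smooth positive function of (X, Y, P).

At fixed entropies the X-derivative of c(T_A+T_B) is p_B − p_A. So c(T_A+T_B) = cP + κ₁(X−Y)²/2, where κ₁ is smooth, positive and equal to κ at X = Y. Energy conservation becomes the exact identity

$$\Phi\equiv cN(2-P)=\tfrac12(W^2+\kappa_1R^2). \tag{14}$$

Let I ⊂ (0,1) be a compact interval containing y₀ and 1/2 in its interior. We work in the region 𝒟 where Y ∈ I and δ²H ≤ η², with η a small constant. There X − Y, P − 2 and V are O(η). Since g_i = O(√N), one collision changes Y and P by O(δ). All Taylor expansions below are therefore uniform. The letter C denotes positive constants independent of N and M.

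A *coefficient* is a smooth function h(X, Y, P) that is bounded, together with its derivatives, uniformly in N. We write $\bar h(Y)=h(Y,Y,2)$. By (14),

$$h=\bar h+\overline{\partial_Xh}\;R/\sqrt N+O(H/N). \tag{15}$$

Besides κ, we need the coefficients

$$\zeta_i=\frac{\sqrt{8T_i/\pi}}{\ell_i},\qquad \zeta=\zeta_A+\zeta_B,\qquad \Theta=\frac{\zeta_AT_A+\zeta_BT_B}{\zeta}.$$

With a and b evaluated at Y,

$$\bar T_A=2a^2,\quad \bar T_B=2b^2,\quad \bar\zeta_A=\frac4{\sqrt\pi a},\quad \bar\zeta_B=\frac4{\sqrt\pi b},\quad \bar\Theta=2ab,\quad \bar\kappa=\frac{2\gamma}{(ab)^2}. \tag{16}$$

**Single collisions**

In a collision the piston gains the energy WΔW + (ΔW)²/2. With ρ = √ε g_i we therefore have

$$|\Delta W|\le2\rho,\qquad |\Delta s_i|\le \frac{C\rho(\sqrt H+\rho)}N,\qquad \rho\le C\sqrt\mu,\qquad \mathcal J[\rho^n]\le C_nN\varepsilon^{n/2}. \tag{17}$$

The bound on Δs_i also holds for Δh and for ΔR/√N. In particular |ΔR| ≤ Cρ and 𝒥[(ΔR)²] ≤ CεH.

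Expanding $E_\nu g_i^2$ and $E_\nu g_i^3$ in V gives

$$\mathcal J_i[\Delta W]=\frac{N\sqrt\varepsilon}{1+\varepsilon}\Big[\sigma_ip_i-\zeta_iV+\frac{\sigma_iV^2}{\ell_i}+O\Big(|V|^3+\frac{|V|}N\Big)\Big], \tag{18}$$

$$\mathcal J_i[(\Delta W)^2]=\frac{\mu}{(1+\varepsilon)^2}\Big[2\zeta_iT_i-6\sigma_ip_iV+O\Big(V^2+\frac1N\Big)\Big]. \tag{19}$$

**Drifts**

From the definition of s_i,

$$\mathcal Gs_i=\frac{\sigma_iV}{\ell_i}-\frac{\mathcal J_i[W\Delta W+(\Delta W)^2/2]}{NT_i}+O(\varepsilon H/N).$$

On inserting (18) and (19), the reversible work cancels and we find

$$\mathcal Gs_i=\varepsilon\Big[\zeta_i\Big(\frac{W^2}{T_i}-1\Big)+\frac{\sigma_i\sqrt\varepsilon}{\ell_i}\Big(4W-\frac{W^3}{T_i}\Big)+O\big((\varepsilon+N^{-1})H^2\big)\Big]. \tag{20}$$

Thus $\mathcal GY=O(\varepsilon H)$, and $\mathcal Gh=O(\sqrt{\varepsilon H})$ for any coefficient h. The weights PY and P(1−Y) in (13) equal T_A and T_B up to O(|R|/√N). Consequently

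$$\mathcal G\Phi=-\mu\zeta(W^2-\Theta)+O(\mu\delta H^{3/2}). \tag{21}$$

From (12), (18) and (20) we also have

$$\mathcal GR=\sqrt\mu\,W+O(\delta\lambda H),\qquad \mathcal GW=-\sqrt\mu\,\kappa R-\mu\zeta W+O(\delta\sqrt\mu\,H). \tag{22}$$

More generally, for a monomial $F=R^jW^l$ of degree d ≥ 1,

$$\mathcal G(hF)=h\,\mathcal LF+O\big(\delta\sqrt\mu\,H^{(d+1)/2}\big), \tag{23}$$

$$\mathcal L=\sqrt\mu\,(W\partial_R-\kappa R\,\partial_W)+\mu\zeta\,(\Theta\,\partial_W^2-W\partial_W).$$

When l = 0, the factor √μ in the error may be replaced by √λ.

To check (23), expand Δ(hF) in Δh, ΔR and ΔW.

- The first-order terms are governed by (22) and the bound on 𝒢h.
- By (19), $\mathcal J[(\Delta W)^2]=2\mu\zeta\Theta+O(\mu\sqrt{\varepsilon H}+\varepsilon)$.
- By (17), 𝒥 applied to |ΔW ΔR|, (ΔR)² and |ΔW|³ gives O(δλ√H), O(εH) and O(μ√ε), respectively.
- Terms with Δh in place of ΔR, or with further increments, obey the same bounds.

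By (12), all these errors are within the stated one. For l = 0 no term contains ΔW, which gives the improved error.

## 3b. Confinement near the equal-pressure line

As is usual for Langevin dynamics [15], we add a position–velocity cross term to the energy:

$$Q=1+4\Phi+2\sqrt\mu\,\zeta RW+\mu\zeta^2R^2=1+W^2+(W+\sqrt\mu\,\zeta R)^2+2\kappa_1R^2. \tag{24}$$

Equations (21) and (23) give, once η is small enough,

$$\mathcal GQ=-2\mu\zeta(W^2+\kappa R^2-2\Theta)+O(\mu\delta H^{3/2})\le\mu(C-H/C). \tag{25}$$

By (17), each of W, √μ ζR and √κ₁ R jumps by O(ρ), and hence so does √Q. For any fixed integer n it follows that $\mathcal GQ^n\le nQ^{n-1}\mathcal GQ+C\mu Q^{n-1}$. The function q = Q/(1+μ) satisfies R²/C ≤ q ≤ CH. Therefore, with constants depending on n,

$$\mathcal Gq^n\le\lambda(C-q^n/C). \tag{26}$$

Put α = θ/20. Let t_e be the first time at which Y leaves the interior of I or H ≥ N^α. For large N the state lies in 𝒟 before t_e. Dynkin's formula applied to $e^{\lambda t/C}q^n$ yields

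$$\langle R^{2n}(t)\,\mathbf 1_{t<t_e}\rangle\le C. \tag{27}$$

We must also control W. If μ < 1, then H ≤ Cq. If μ ≥ 1, then (23) and Young's inequality give $\mathcal GW^{2n}\le C\mu(1+q^n)$ before t_e. In both cases, for a large constant A, the function

$$\Psi=A(1+\mu)q^n+\mathbf 1_{\mu\ge1}W^{2n}$$

satisfies 𝒢Ψ ≤ Cμ and Hⁿ ≤ C(1+Ψ). Since μt₁ = O(N), the mean of Ψ at time min(t_e, t₁) is O(N). Choosing nα ≥ 3, we obtain

$$\mathrm{Prob}\{t_e\le t_1,\ H(t_e)\ge N^\alpha\}\le CN^{-2}. \tag{28}$$

## 3c. Time averages of the fast variables

Write F ≈ 0 if the supremum of $|\varepsilon\int_0^tF\,ds|$ over t ≤ min(t_e, t₁) tends to zero in mean square. Any term O(δH²) has this property.

Suppose that |F| ≤ K₁ and 𝒥[(ΔF)²] ≤ K₂ before t_e. Dynkin's formula and Doob's inequality give

$$\Big\|\sup_t\Big|\varepsilon\int_0^t\mathcal GF\,ds\Big|\Big\|_2\le C\big(\varepsilon K_1+\sqrt{\varepsilon K_2}\big). \tag{29}$$

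A possible jump at t_e is covered, since it is a jump of the Dynkin martingale.

Apply (29) to $hR^jW^l/\sqrt\mu$ and to $hR^j/\sqrt\lambda$, with degree at most three. By (12) and (17), the right-hand side is O(δN^{2α}) in both cases. For the second family, (23) gives

$$\sqrt{1+\mu}\;hW\approx0,\qquad \sqrt{1+\mu}\;hR^2W\approx0. \tag{30}$$

For the first family we take the monomials W, W³ and RW². After using (30), they give

$$hR\approx0,\qquad h(\kappa RW^2+\sqrt\mu\,\zeta W^3)\approx0,\qquad h\,[W^3+2\sqrt\mu\,\zeta R(\Theta-W^2)]\approx0. \tag{31}$$

These relations hold for every coefficient h. Replace h by h/(1+μ) in the second one and by h√μ ζ/(1+μ) in the third one, and subtract. The W³ terms cancel, and the term linear in R is removed by the first relation. What remains is

$$h\,\frac{\kappa+2\mu\zeta^2}{1+\mu}\,RW^2\approx0 .$$

The fraction and its reciprocal are both coefficients, uniformly in μ. Hence, using (31) once more,

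$$hRW^2\approx0,\qquad \sqrt\mu\,hW^3\approx0. \tag{32}$$

Finally, apply (29) to $\bar h(Y)\Phi/\mu$. The right-hand side is O(N^{α−1/2}), and $\mathcal G(\bar h\Phi)=\bar h\,\mathcal G\Phi+O(\varepsilon H^2)$. By (21) and (15),

$$h\,(W^2-\bar\Theta)\approx0. \tag{33}$$

## 3d. Langevin equation for the slow variable

The drift of Y contains W² at leading order, and (33) is too crude to average this term on the scale N^{−1/2}. We remove it by a correction of size O(H/N):

$$Z=Y+\psi(Y)\frac\Phi N,\qquad \psi=\frac{b^3-a^3}{2c_p(a+b)}. \tag{34}$$

By (14), Z is a smooth function of the entropies alone. At P = 2, Eq. (13) gives

$$\frac{\partial Z}{\partial s_A}=\frac{a^3}{c_p(a+b)},\qquad \frac{\partial Z}{\partial s_B}=-\frac{b^3}{c_p(a+b)}.$$

The same weights occur in the approximate first-stage invariant $\sqrt{T_A}\,\ell_A-\sqrt{T_B}\,\ell_B$ of Ref. [3].

By (16), $\bar\zeta_A/\bar T_A=2/(\sqrt\pi a^3)$ and $\bar\zeta_B/\bar T_B=2/(\sqrt\pi b^3)$. The leading W² terms of (20) therefore cancel in 𝒢Z. Expanding the coefficients by (15), we obtain

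$$\sqrt N\,t_*\mathcal GZ=\sqrt N\,U(Z)+h_1R+h_2RW^2+\sqrt\mu\,(h_3W+h_4W^3)+O(\delta H^2), \tag{35}$$

where h₁, …, h₄ are coefficients. By (30)–(32), every term after the first is ≈ 0.

To leading order Δs_i = −WΔW/(NT_i). Using (17), (19), (33) and a³ + b³ = (a+b)(1−ab), we find

$$Nt_*\,\mathcal J[(\Delta Z)^2]=\frac{1-ab}{c_p(a+b)}\,W^2+O(\delta H^2)\approx\frac{D(Y)}{c_p}. \tag{36}$$

Up to the stopping time, ξ_N = √N(Z − y) thus satisfies

$$\xi_N(\tau)=\int_0^\tau\sqrt N\,[U(Z)-U(y)]\,d\tau'+\mathcal M_N(\tau)+e_N(\tau), \tag{37}$$

where sup|e_N| → 0 in mean square. The martingale ℳ_N has jumps O(δN^{α/2}). By (36), its predictable variation is $\int D(Y)\,d\tau/c_p$, up to an error that vanishes uniformly in mean square.

Burkholder's inequality then bounds ⟨sup ℳ_N⁴⟩ uniformly in N. Gronwall's lemma gives sup|ξ_N| ≤ C sup(|ℳ_N| + |e_N|). Therefore sup ξ_N² is uniformly integrable.

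The curve y(τ) stays between y₀ and 1/2. An exit from I with H < N^α thus requires |ξ_N| ≥ √N/C. By uniform integrability and (28),

$$\mathrm{Prob}\{t_e\le t_1\}=o(1/N). \tag{38}$$

Before t_e, the quantities X − Y, P − 2 and √N(Z − Y) tend to zero uniformly. Together with (33) and the bound on ξ_N, this proves (a).

The predictable variation of ℳ_N now converges to $\int D(y)\,d\tau/c_p$, so the martingale central limit theorem applies. The integrand in (37) is U′(y)ξ_N + O(ξ_N²/√N), and the solution of a linear integral equation depends continuously on its forcing. This proves (b).

## 3e. Fluctuations across the equal-pressure line

Take a time t ≤ t₁, which may depend on N. Consider the window from t′ = max(0, t − N^α/λ) to t. Its length in the slow time is O(N^{α−1/2}).

With probability tending to one, t_e > t₁ and sup|ξ_N| ≤ N^α. Throughout the window, every coefficient is then within O(N^{α−1/2}) of its barred value at y(τ). With these constant values, (22) becomes

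$$dR=[\sqrt\mu\,W+O(\delta\lambda N^\alpha)]\,ds+d\mathcal M_R,$$

$$dW=[-\sqrt\mu\,\bar\kappa R-\mu\bar\zeta W+O(\delta\sqrt\mu\,N^{2\alpha})]\,ds+d\mathcal M_W. \tag{39}$$

The martingales ℳ_R and ℳ_W, stopped at t_e, have variation rates O(εN^α) and $2\mu\bar\zeta\bar\Theta\,[1+o(1)]$.

Along the homogeneous linear flow, the form Q − 1 with barred coefficients has derivative $-2\mu\bar\zeta(W^2+\bar\kappa R^2)\le-\lambda(Q-1)/C$. Homogeneous solutions therefore obey

$$|R(s)|\le Ce^{-\lambda s/C}\big(|R(0)|+|W(0)|/\sqrt{1+\mu}\big). \tag{40}$$

Since $\beta=\mu\bar\zeta$ and $\omega^2=\mu\bar\kappa$, the solution starting from (R, W) = (0, 1) has R = √μ χ. As $\int_0^\infty\chi^2ds=1/(2\beta\omega^2)$, Eq. (40) gives $0\le1-\varphi(t)\le Ce^{-\lambda t/C}$.

Now solve (39) by variation of constants and use (40).

- The initial data contribute zero if t′ = 0, and $O(N^\alpha e^{-N^\alpha/C})$ otherwise.
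- The drift errors contribute O(δN^{2α}/√λ), which tends to zero. This is the only place where the upper bound in (5) is needed.
- The martingale ℳ_R contributes a term of variance O(εN^α/λ), which also tends to zero.

Hence, in probability,

$$R(t)=\int_{t'}^t\sqrt\mu\,\chi(t-s)\,d\mathcal M_W(s)+o(1). \tag{41}$$

The predictable variation of this integral is $(\bar\Theta/\bar\kappa)\varphi(t)+o(1)$, and $\bar\Theta/\bar\kappa=(ab)^3/\gamma$. By (17) and (40), the mean sum of the fourth powers of its jumps is O(ε).

Windows attached to distinct values of τ are eventually disjoint. The variation of ℳ_N over a window tends to zero, so by the Cauchy–Schwarz inequality its covariation with (41) also tends to zero. Applying the martingale central limit theorem to linear combinations proves (c).

The same argument applies to any sequence of times along which τ and φ converge. By (27) and Sect. 3d, R² and ξ_N² are uniformly integrable on the event t_e > t₁. The complementary event contributes o(1) to N⟨(X−y)²⟩, by (38). The first two moments therefore converge. Every sequence of times has a subsequence of this kind, and 1/c_p = 1 − 1/γ, so (d) follows.

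## 3f. Matching of the two stages

Let μ be fixed and let the initial pressures be arbitrary. We show that *the piston first follows (3) towards X_f, and then follows y(τ) with y₀ = X_f, uniformly in probability on compact subsets of τ > 0.*

Choose η₁ much smaller than η. By Sect. 2 there is a fixed time t₀ at which, with probability tending to one, δ²H ≤ η₁² and |Y − X_f| ≤ η₁. At fixed μ the functions Q and H are comparable. By (25), there is a constant H\* such that 𝒢Q ≤ −H/C in 𝒟 whenever H > H\*.

Let t₂ be the first time after t₀ at which H ≤ H\* or the state leaves 𝒟. Optional stopping gives

$$\langle Q(t_2)\rangle+\Big\langle\int_{t_0}^{t_2}H\,dt\Big\rangle\le C\eta_1^2N,\qquad \langle e^{(t_2-t_0)/C}\rangle\le CN. \tag{42}$$

The drift of Y is O(εH) and its variation rate is O(εH/N). Its maximal change over this interval therefore has mean O(η₁²) + o(1). Leaving 𝒟 requires either a change of Y of order one or Q ≥ η²N/C, so it has probability O(η₁²) + o(1).

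With probability 1 − O(η₁) − o(1), we thus reach a state with H ≤ H\* and |Y − X_f| ≤ 2η₁ at a time t₂ = O(ln N), which is negligible compared with t\*. The proof of (a) needs only a bounded initial value of H, and it is uniform in the initial Y on compact sets. Restarting at t₂ and letting η₁ → 0 completes the proof.

## 4. Adiabatic versus diathermal fluctuations

By (8), Σ starts from zero and satisfies

$$\frac{d\Sigma}{d\tau}=\Big(\frac1a+\frac1b\Big)\Big[\frac{2(ab)^2(1-ab)}{1+2ab}-\Sigma\Big]. \tag{43}$$

**Equal initial temperatures**

This is the situation of Ref. [12]. Here y = 1/2 and $\Sigma=(1-e^{-2\sqrt2\,\tau})/8$. Restoring units, with x = X − L/2 and v₀ = (2k_BT₀/m)^{1/2}, Eq. (10) reads

$$\langle x^2(t)\rangle=\frac{L^2}{8N}\Big[\frac{\varphi(t)}\gamma+\Big(1-\frac1\gamma\Big)\big(1-e^{-t/t_{as}}\big)+o(1)\Big],\qquad t_{as}=\frac{\sqrt\pi\,c_p}8\,\frac L{v_0}\,\frac Mm. \tag{44}$$

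The variance first rises to a plateau at the fraction 1/γ of the diathermal value, which is 3/5 for a monatomic gas. The remainder appears on the time t_as. These are the Landau–Placzek weights of adiabatic and isobaric fluctuations, and the two-step growth agrees qualitatively with Refs. [9,10]. Reference [12] thus has the right order for the slow time, but its asymptotic variance is too large by the factor M/m.

The derivation shows why. The random force acts directly on X − Y, which is confined by the pressure difference. In Ref. [12] this difference is set to zero while the full random force is kept. The coordinate that moves along the equal-pressure line is Y, and a collision changes it, to leading order, only through the work MVΔV. Its noise intensity therefore carries an extra factor V², of order m/M.

**Unequal initial temperatures**

Put z = 1 − 2ab, so that dz/dτ = −z(a+b)/(ab). Equation (43) becomes

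$$\frac d{dz}\Big(\frac\Sigma z\Big)=-\frac{(1-z)^2(1+z)}{4z^2(2-z)}.$$

Integrating from the initial value z₀ gives

$$\Sigma=\frac18\Big(1-\frac z{z_0}\Big)-\frac z{16}\Big[4(z_0-z)+\ln\frac{z_0}z+3\ln\frac{2-z_0}{2-z}\Big]. \tag{45}$$

Equations (10) and (45) give the variance along the entire relaxation.

The fraction inside the brackets of (43) increases with ab on (0, 1/2] and equals 1/8 at ab = 1/2. Hence Σ ≤ 1/8. Since also (ab)³ ≤ 1/8 and φ ≤ 1, we conclude that

$$\mathrm{Var}\,X(t)\le\frac{L^2}{8N}\,[1+o(1)] \tag{46}$$

uniformly for t ≤ t₁, for every initial temperature ratio at equal pressures.

## 5. Phase-space analysis and entropy variation

One may ask whether the large displacements could reappear without instantaneous equilibration. A standard use of Liouville's theorem answers this for point molecules with Hamiltonian dynamics, for all N and M and without assuming ergodicity.

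In the microcanonical ensemble x is independent of the velocities. Its density is proportional to (1−4x²)^N whatever the piston mass, as is well known (see, e.g., Ref. [5]). The ratio of this density to exp(−4Nx²) decreases with |x|. So |x| is stochastically smaller than the modulus of a Gaussian of variance 1/(8N).

Suppose the initial density relative to this ensemble is at most K. For a latch that fixes the piston position, its velocity and the gas energies within finite tolerances, 1/K is the equilibrium probability of the tolerance window. The bound K persists at all times.

Let u = 8N⟨x²(t)⟩. For 0 < r < 1, Jensen's inequality gives

$$e^{ru/2}\le\langle e^{4Nrx^2}\rangle\le K(1-r)^{-1/2}.$$

If u > 1, the choice r = 1 − 1/u yields

$$u-1-\ln u\le2\ln K. \tag{47}$$

The value u = M/m would therefore need a preparation whose equilibrium probability is exponentially small in M/m.

Reference [12] also considers a trap at the distance d = (M/8Nm)^{1/2}, which would capture an entropy decrease of order k_B M/m. In equilibrium, Prob{|x| ≥ d} ≤ exp(−4Nd²). The mean rate of outward crossings of ±d is ⟨|V|⟩ times the density at d. These two factors are at most √ε and 2√N exp(−4Nd²). Thus

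$$\mathrm{Prob}\{\text{trap reached before time }t\}\le K\,(1+2\sqrt\mu\;t)\,e^{-M/2m}. \tag{48}$$

Unless K is itself exponentially large, the waiting time is exponential in M/m, and not of the order of t_as.

## 6. Conclusions

For a piston colliding with two finite gases in internal equilibrium, we have proved both stages of the approach to equilibrium and derived the fluctuations of the second stage from the collision rule. The position is the sum of a slow Gaussian process, governed by Eq. (8), and an independent fast vibration. Its variance is given by Eqs. (10) and (45) and, to leading order, never exceeds the diathermal equilibrium value.

The limit theorems rest on instantaneous equilibration of each gas and on the mass range (5). The bounds of Sect. 5 need neither. A derivation of Eq. (8) from purely Hamiltonian dynamics remains open.

## References

[1] H. B. Callen, *Thermodynamics* (Wiley, New York, 1960).

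[2] B. Crosignani, P. Di Porto and M. Segev, Am. J. Phys. **64**, 610 (1996).

[3] Ch. Gruber, S. Pache and A. Lesne, J. Stat. Phys. **108**, 669 (2002); **112**, 1177 (2003), arXiv:cond-mat/0312339.

[4] M. Cencini, L. Palatella, S. Pigolotti and A. Vulpiani, "Macroscopic equations for the adiabatic piston," arXiv:nlin/0604036.

[5] N. Khalil, "Mesoscopic description of the adiabatic piston: kinetic equations and H-theorem," arXiv:1903.01557.

[6] A. I. Neishtadt and Ya. G. Sinai, J. Stat. Phys. **116**, 815 (2004); P. Wright, "Rigorous results for the periodic oscillation of an adiabatic piston," arXiv:0704.0698.

[7] N. Chernov, J. L. Lebowitz and Ya. Sinai, "Dynamics of a massive piston in an ideal gas," arXiv:cond-mat/0301163.

[8] N. Chernov, "On a slow drift of a massive piston in an ideal gas that remains at mechanical equilibrium," arXiv:cond-mat/0303395.

[9] J. A. White, F. L. Román, A. González and S. Velasco, Europhys. Lett. **59**, 479 (2002).

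[10] E. DelRe, S. Di Sabatino, P. Di Porto and B. Crosignani, J. Stat. Phys. **156**, 291 (2014).

[11] M. Itami and S. Sasa, "Nonequilibrium statistical mechanics for adiabatic piston problem," arXiv:1405.1874.

[12] B. Crosignani, P. Di Porto and C. Conti, "Dynamics of a diathermal versus an adiabatic piston in an ideal gas: Langevin's and phase-space approaches," arXiv:cond-mat/0611323.

[13] G. C. Papanicolaou, D. Stroock and S. R. S. Varadhan, "Martingale approach to some limit theorems," Duke Turbulence Conference (Duke University, 1977).

[14] J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed. (Springer, Berlin, 2003), Ch. VIII.

[15] J. C. Mattingly, A. M. Stuart and D. J. Higham, Stoch. Process. Appl. **101**, 185 (2002).
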